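\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\hNuc}{\widehat{\mathrm{Nuc}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mod}{\mathrm{Mod}}
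\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\catperf}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}}
\DeclareMathOperator*{\colim}{colim}

\title[Invertible categories in analytic geometry]{Exotic invertible categories and compact generation over Banach modules in analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We show that the classification of invertible linear categories due to To\"en and Stefanich fails in rigid analytic geometry, already over a point. For every non-Archimedean field $k$, the Brauer group of nuclear $k$-modules contains a $\Q$-vector space of dimension continuum whose nonzero elements have no nonzero compact objects. These classes remain nontrivial on every nonempty rigid analytic variety, and also over solid modules. In the positive direction, we prove that every smooth and proper category acquires a compact generator over ind-Banach modules. We deduce a Hensel lemma and a fibrewise criterion for \'etale local triviality of invertible categories over Efimov's version of nuclear modules.

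\tableofcontents

\section{Introduction}

In non-commutative geometry a space is replaced by a category of sheaves, and finiteness properties of the space become dualizability properties of the category. The strongest such property is invertibility. For a presentably symmetric monoidal stable $\infty$-category $\cV$, we write $\Br(\cV)$ for the group of invertible presentable $\cV$-modules, and we call a module \emph{trivial} if it is equivalent to $\cV$.

The nuclear modules of Clausen and Scholze make it possible to ask the basic questions of the subject in analytic geometry. Montagnani \cite{Mon} showed that smoothness of a rigid analytic variety $X$ is detected by $\Nuc(X)$. He also showed that, for $X$ smooth and proper, $\Nuc(X)$ has a compact generator exactly when $X$ is algebraizable. This leaves two questions. Are invertible categories in analytic geometry given by the usual \'etale twists? And which form of compact generation holds for all smooth and proper categories? We answer the first question negatively and give an answer to the second.

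\subsection{Invertible categories in the algebraic setting: Motivations}

To\"en \cite{Toe} proved that a compactly generated invertible category over a commutative ring is the category of modules over a derived Azumaya algebra, and is trivial locally for the \'etale topology. Antieau and Gepner \cite{AG} extended this to connective ring spectra. Stefanich \cite{Ste} removed the hypothesis of compact generation over truncated connective rings. In particular $\Br(\Mod_k)$ is the classical Brauer group $\Br(k)$ when $k$ is a field.

Ramzi \cite[Conjecture 0.6]{RamD} conjectured that smooth categories over a commutative ring spectrum are compactly generated. He also stated two weaker forms, for smooth and proper categories and for invertible ones, and pointed out their analogues over a general base. Frolov \cite{Fro} recently disproved the strongest form over $\Q$. Over the base $\Nuc(k)$, the smooth and proper form is disproved in \cite{Mon} by means of non-algebraizable varieties. Those examples are not invertible, and they have many compact objects. A counterexample of Ramzi over sheaves on a topological space is also reported in \cite{Mon}.

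\subsection{Invertible categories in the analytic setting: Exotic classes}

Let $k$ be a complete, nontrivially valued non-Archimedean field. Put
\[
\Lambda=\{w\colon\N\to\Z \ :\ \sup\nolimits_j|w_{j+1}-w_j|<\infty\}\,/\,\{\text{bounded sequences}\}.
\]
This group is torsion-free and divisible. It contains a copy of $\mathbb R$, through $c\mapsto(\lfloor cj\rfloor)_j$. Hence it is a $\Q$-vector space of dimension $2^{\aleph_0}$.

\begin{theorem}\label{thm:A}
There is a homomorphism $\Lambda\to\Br(\Nuc(k))$, $w\mapsto\cC_w$, with the following properties.
\begin{enumerate}
\item If $w$ is unbounded and $X$ is a nonempty rigid analytic variety over $k$, then $\cC_w\otimes_{\Nuc(k)}\Nuc(X)$ has no nonzero atomic object. In particular it is not trivialized by any \'etale covering of $X$.
\item Under the same hypotheses, the base change of $\cC_w$ to the category $D(X)_\blacksquare$ of solid modules is nontrivial.
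\item The induced map $\Br(k)\oplus\Lambda\to\Br(\Nuc(k))$ is injective.
\end{enumerate}
\end{theorem}

Thus even the invertible form of the conjecture fails over $\Nuc(k)$. The theorem applies when $k$ is algebraically closed, in which case the \'etale site of the point has no cohomology.

The mechanism is as follows. The category $\Nuc(k)$ sees the orders of magnitude $\varpi^n$, for $n\to\infty$, as a half-line. We cover this half-line by overlapping intervals, and shift homological degree by $w_j$ on the $j$-th interval. Consecutive shifts differ by a bounded amount, so the gluing makes sense. A global trivialization would need a complex of unbounded amplitude.

The algebras attached to the intervals are quotients of moderate sequences by negligible ones, in the manner of Colombeau \cite{Col}. Gluing along idempotent algebras is a basic technique of Clausen and Scholze \cite{CS}. The group $\Lambda$ is modelled on the first cohomology of the Higson corona of a half-line \cite{Kee}.

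\subsection{Compact generation and local triviality}

The obstruction just described disappears once unbounded Banach complexes are allowed. For a uniform Banach $k$-algebra $A$, let $\cW(A)$ be the ind-completion of the category of complete complexes over $A^\circ$, with a pseudo-uniformizer inverted. We call its objects \emph{ind-Banach modules}. Let $\hNuc(A)\subset\cW(A)$ be its rigidification. This is the construction of nuclear modules in \cite{Efi}, carried out on the generic fibre. There are symmetric monoidal functors
\[
\Nuc(A)\longrightarrow\hNuc(A)\longrightarrow\cW(A),
\]
and every $\cC_w$ becomes trivial over $\hNuc(k)$. Our second result says that, over $\cW(A)$, no smooth and proper category fails to be compactly generated.

\begin{theorem}\label{thm:B}
Let $A$ be a uniform Banach $k$-algebra. Every internally smooth and internally proper $\cW(A)$-module is generated, under colimits and the action of $\cW(A)$, by a single compact object. In particular this holds for the base change of every smooth and proper category over $\Nuc(A)$ or $\hNuc(A)$.
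\end{theorem}

The generator is compact, but in general it is not atomic. Compactness is nevertheless enough for the approximation arguments of the algebraic theory, and we obtain an analytic form of To\"en's local triviality theorem.

\begin{theorem}\label{thm:C}
Let $A$ be a reduced affinoid $k$-algebra and $\cC$ an invertible $\hNuc(A)$-module. For a point $x$ of the Berkovich spectrum, let $\cC_x$ be the base change of $\cC$ to $\hNuc(\cH(x))$.
\begin{enumerate}
\item If $\cC_x$ is trivial, then $\cC$ is trivial on an affinoid neighbourhood of $x$.
\item If every $\cC_x$ has a nonzero compact object, then $\cC$ is trivial on an \'etale covering of $\mathrm{Sp}(A)$.
\end{enumerate}
\end{theorem}

We do not know whether the hypothesis in (2) is automatic. We also do not compute the whole group $\Br(\Nuc(k))$, and we do not address Ramzi's conjecture over ring spectra.

\subsection{Linear overview}
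Section \ref{sec:prelim} introduces ind-Banach modules and compares them with nuclear modules. Theorem \ref{thm:A} is proved in Section \ref{sec:exotic}, Theorem \ref{thm:B} in Section \ref{sec:compact}, and Theorem \ref{thm:C} in Section \ref{sec:hensel}.

\subsection{Notation}
Categories are $\infty$-categories, and tensor products are derived. We write $\cO$ for the ring of integers of $k$, and we fix a pseudo-uniformizer $\varpi$. Functors between presentable modules are linear and preserve colimits, unless stated otherwise. Such a functor is an \emph{internal left adjoint} if its right adjoint has the same two properties.

A dualizable $\cV$-module is \emph{internally smooth}, respectively \emph{internally proper}, if its coevaluation, respectively its evaluation, is an internal left adjoint. An object $y$ is \emph{atomic} if $-\otimes y$ is an internal left adjoint. Over a rigid base this is the same as being compact. We write $\Hom$ for mapping spectra and $\hom$ for enriched mapping objects.

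\section{Some remarks on rigid categories and Banach modules}\label{sec:prelim}

\subsection{Reminder on rigid categories}

In this subsection $\cW$ is a compactly generated, presentably symmetric monoidal stable category. We assume that its compact objects contain $\one$ and are closed under tensor products. A morphism $x\to x'$ is \emph{trace-class} if it is a composite $x\to x\otimes f\otimes x'\to x'$, for some maps $\one\to f\otimes x'$ and $x\otimes f\to\one$. We use three known facts.

\smallskip
\textbf{(R1)} \cite{RamR}, \cite[Section 1]{Efi}. Let $\cW^\rig\subset\cW$ be the localizing subcategory generated by the colimits of $\Q$-indexed diagrams whose non-identity transition maps are trace-class. Then $\cW^\rig$ is rigid, and every symmetric monoidal functor from a rigid category to $\cW$ factors through it. A rigid category is self-dual through the pairing $\Hom(\one,-\otimes-)$.

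\smallskip
\textbf{(R2)} \cite[Theorem 1.49 and Section 2]{RamD}. A dualizable $\cW$-module embeds, by a fully faithful internal left adjoint, into a category of $\cW$-valued presheaves. In particular it is a dualizable stable category. In such a category:
\begin{itemize}
\item every object is a filtered colimit of objects that map to it by compact morphisms;
\item every compact morphism is a composite of two compact morphisms;
\item the colimits of $\Q$-indexed diagrams with compact transition maps generate.
\end{itemize}
Internal left adjoints preserve compact morphisms. So do tensor products over $\cW$, as one checks in presheaf categories, where a morphism is compact exactly when it factors through a compact object.

\smallskip
\textbf{(R3)} \cite{RamR}. Let $\cC$ be a dualizable module over a rigid category $\cV$. Every compact morphism $x\to x'$ in $\cC$ is a composite $x\to x\otimes f(x')\to x'$. Here $f\in\Fun_\cV(\cC,\cV)$, the first map comes from a map $\one\to f(x')$, and the second from a transformation $x\otimes f(-)\to\id_\cC$.

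\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item Let $\Phi\colon\cV\to\cW$ be symmetric monoidal, with $\cV$ rigid. Then $\Phi$ is an internal left adjoint of $\cV$-modules. It is fully faithful if $\Hom(\one,v)\simeq\Hom(\one,\Phi v)$ for all $v$.
\item The map $\Br(\cW^\rig)\to\Br(\cW)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compact morphisms of $\cV$ are trace-class, so $\Phi$ sends them to compact morphisms. Hence $\Phi^R$ preserves colimits. It is linear by rigidity \cite[Chapter 1, Lemma 9.3.6]{GR}, so $\Phi^R\Phi v\simeq v\otimes\Phi^R\one$. The hypothesis says that the cofibre $c$ of $\one\to\Phi^R\one$ satisfies $\Hom(\one,v\otimes c)=0$ for all $v$. By self-duality, $c=0$.

(2) Put $\cV=\cW^\rig$. Let $\cC$ be invertible with inverse $\cC'$, and fix a trivialization of $\cC\otimes_\cV\cW$. By (1), this identifies $\cC$ and $\cC'$ with full $\cV$-submodules of $\cW$, paired by the tensor product. By (R3), their compact morphisms become trace-class in $\cW$, so both lie in $\cV$. The products of objects of $\cC$ with objects of $\cC'\subset\cV$ generate $\cV$, and they lie in $\cC$. Thus $\cC=\cV$.
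\end{proof}

The following Fredholm-type observation is well known; compare \cite[Lecture IX]{CS}.

\begin{lemma}\label{lem:fredholm}
If $e$ is a compact endomorphism of an object $x$ in a dualizable stable category, then the cofibre of $1-e$ is compact.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the Yoneda embedding into ind-objects, and let $\hat{\mathcal Y}$ be the left adjoint of the colimit functor. Let $Q$ be the cofibre of $\hat{\mathcal Y}x\to\mathcal Yx$. Since $\mathcal Ye$ factors through $\hat{\mathcal Y}x$, the endomorphism of $Q$ induced by $e$ factors through a map $\hat{\mathcal Y}x[1]\to Q$. This map is null because $\colim Q=0$. So $1-e$ is invertible on $Q$, and $\hat{\mathcal Y}$ and $\mathcal Y$ agree on the cofibre of $1-e$.
\end{proof}

\subsection{Ind-Banach modules}

Fix a strong limit cardinal $\kappa$ of uncountable cofinality, larger than the rings under consideration. For a $\varpi$-complete $\cO$-algebra $R$, let $\cD(R)$ be the category of derived $\varpi$-complete $R$-complexes whose total homology has cardinality less than $\kappa$. It is a small stable category, closed symmetric monoidal for the completed tensor product. It has countable coproducts, namely the completed sums $\hsum$, and these are preserved by the tensor product.

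\begin{definition}
Let $A$ be a uniform Banach $k$-algebra, that is, one for which $R=A^\circ$ is bounded. We put
\[
\cW(A)=\Ind(\cD(R))[1/\varpi],\qquad\hNuc(A)=\cW(A)^\rig.
\]
\end{definition}

Complete fields and reduced affinoid algebras are uniform. For $M,M'\in\cD(R)$, the maps between their images in $\cW(A)$ are given by $\Hom(M,M')[1/\varpi]$. By the Thomason--Neeman theorem, if $x\in\cW(A)$ is compact then $x\oplus x[1]$ comes from $\cD(R)$. An endomorphism of a complete complex that is congruent to $1$ modulo $\varpi$ is invertible. We deduce:
\begin{equation}\label{eq:nak}
\text{if $x\in\cW(A)$ is compact and $\theta\colon x\to x$, then $1-\mu\theta$ is invertible for all small $\mu\in k$.}
\end{equation}

Let $F=\hsum_{i\in I}R[d_i]$ be a completed graded free module. For a countable subset $I'\subset I$ and a function $\rho\colon I'\to\N$ with finite fibres, put $F_\rho=\hsum_{i\in I'}\varpi^{\rho_i}R[d_i]\subset F$. These submodules form a filtered system. Let $F^\nuc$ be its colimit in $\cW(A)$.

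\begin{lemma}\label{lem:nuc}
The object $F^\nuc$ lies in $\hNuc(A)$, and $\Hom(\one,M\otimes F^\nuc)\simeq\Hom(\one,M\otimes F)$ for all $M\in\cW(A)$. If $A=K$ is a field, the objects $F^\nuc$ generate $\hNuc(K)$.
\end{lemma}

\begin{proof}
For rational numbers $s>s'>0$, the map $F_{\lfloor s\rho\rfloor}\to F_{\lfloor s'\rho\rfloor}$ is diagonal with entries tending to zero, so it is trace-class. The colimit over $s\to0$ therefore lies in $\hNuc(A)$. The object $F^\nuc$ is a filtered colimit of such colimits.

For the second claim we may assume that $M\in\cD(R)$, and represent it by a complex of completed free modules. Then $M\otimes F$ is a complex of null families, and every null family comes from some $M\otimes F_\rho$.

By Lemma \ref{lem:rigid}(1) and self-duality, it follows that $F^\nuc$ is the image of $F$ under the right adjoint $\cW(A)\to\hNuc(A)$. This functor preserves colimits and is essentially surjective. Ideals of $K^\circ$ are flat and countably generated, so $K^\circ$ has global dimension at most two. Hence every complex over $K^\circ$ is a retract of a three-step extension of graded free modules. Thus the objects $F$ generate $\cW(K)$, and the last claim follows.
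\end{proof}

\begin{lemma}\label{lem:dual}
For a complete field $K$, the dualizable objects of $\cW(K)$ are the finite sums of shifts of $\one$.
\end{lemma}

\begin{proof}
It suffices to treat a dualizable object that comes from some $M\in\cD(K^\circ)$. For some $c$, the map $\varpi^c\id_M$ is trace-class in $\cD(K^\circ)$. Modulo $\varpi^{c+2}$ it therefore factors through a perfect complex. So, if $H$ is the total homology of $M$, then $\varpi^c(H/\varpi^{c+2}H)$ is a submodule of a finitely generated module.

Over a valuation ring of rank one, if $Q$ is such a submodule, then $\varpi Q$ lies in a finitely generated submodule of $Q$. Hence there is a finitely generated graded submodule $H'\subset H$ with $\varpi^{c+1}H\subset H'+\varpi^{c+2}H$. Nakayama's lemma for derived complete modules, applied in each degree, gives $\varpi^{c+1}H\subset H'$.

The module $H'$ is the sum of a finite free module and a module of bounded torsion. A basis of the free part gives a map to $M$ from a finite sum of shifts of $K^\circ$. The homology of its cofibre is killed by a fixed power of $\varpi$. In global dimension at most two, a composite of three maps that vanish on homology is null. So the cofibre is zero in $\cW(K)$.
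\end{proof}

\subsection{Comparison with nuclear modules}

We recall the following from \cite{And1,And2} and \cite[Appendix A]{Bos}. The category $\Nuc(k)\subset D(k)_\blacksquare$ is rigid, and it is generated by the Banach space $c_0(k)$. In particular $\Nuc(k)=D(k)_\blacksquare^\rig$. The solid tensor product of Banach spaces is their completed tensor product. For an affinoid algebra $A$, we have $\Nuc(A)=\Mod_A(\Nuc(k))$, and its dualizable objects are the perfect complexes.

The formula $M\mapsto(\lim_nM/\varpi^n)[1/\varpi]$, with $M/\varpi^n$ discrete, defines a colimit-preserving, lax symmetric monoidal functor
\[
\iota\colon\cW(k)\to D(k)_\blacksquare.
\]
It satisfies $\Hom(\one,\iota M)\simeq\Hom(\one,M)$. Let $\cW^b\subset\cW(k)$ be the localizing subcategory generated by $c_0=\hsum_\N\cO$.

\begin{lemma}\label{lem:compare}
The functor $\iota$ restricts to a symmetric monoidal equivalence $(\cW^b)^\rig\simeq\Nuc(k)$.
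\end{lemma}

\begin{proof}
The functor $\iota$ is symmetric monoidal on $\cW^b$, by the recalled formula for tensor products. By Lemma \ref{lem:rigid}(1), it embeds $(\cW^b)^\rig$ into $\Nuc(k)$. Every compact subset of $c_0(k)$ is uniformly null, so $\iota(c_0^\nuc)=c_0(k)$. Hence the image contains a generator.
\end{proof}

From now on we regard $\Nuc(k)$ as a full subcategory of $\cW(k)$. For uniform $A$, the right adjoint of this inclusion sends $A^\circ$ to the Banach algebra $A$. One checks this by applying $\Hom(\one,c_0(k)\otimes-)$ and using Lemma \ref{lem:nuc}. The counit then defines a symmetric monoidal functor $\Nuc(A)\to\cW(A)$, which lands in $\hNuc(A)$ by (R1).

\begin{lemma}\label{lem:field}
Let $K$ be a complete field, and let $\cV$ be $\Nuc(K)$ or $\hNuc(K)$. An invertible $\cV$-module with a nonzero compact object becomes trivial over a finite separable extension of $K$. Moreover, $\Br(K)\to\Br(\cV)$ is injective.
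\end{lemma}

\begin{proof}
Let $y\ne0$ be compact in the invertible module $\cC$. Then $B=\hom(y,y)$ is compact in $\cV$. By Lemma \ref{lem:dual}, it is a nonzero finite-dimensional dg algebra.

The submodule generated by $y$ is $\Mod_B(\cV)$, and its inclusion is an internal left adjoint. After tensoring with $\cC^\vee$, it becomes a full submodule of $\cV$ that contains $B$, hence also $\one$. Therefore $\cC=\Mod_B(\cV)$. Invertibility gives $B\otimes B^{\mathrm{op}}\simeq\End_K(B)$, so $B$ is a derived Azumaya algebra. By \cite{Toe}, it is Morita equivalent to a central simple algebra. This proves the first claim.

If $D$ is central simple and $\Mod_D(\cV)\simeq\cV$, then $D$ is the endomorphism algebra of a compact object of $\cV$. By Lemma \ref{lem:dual}, $D$ is split.
\end{proof}

\section{Exotic invertible categories}\label{sec:exotic}

\subsection{Idempotent algebras from orders of magnitude}

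By an \emph{interval} we mean $I=[p,q]$, where $p<q\le p+3$ are positive integers, $p$ is even and $q$ is odd. A nonempty intersection of two intervals is again an interval. For $N\ge1$, put
\[
X_{I,N}=\varpi^{-N\cdot p!}\,\cO\,/\,\varpi^{\lceil q!/N\rceil}\cO.
\]
There are natural maps $X_{I,N}\to X_{I,N'}$ for $N\le N'$.

\begin{definition}
A \emph{family} $\Gamma$ is a collection of intervals $I_\gamma$ with shifts $d_\gamma\in\Z$, in which each interval occurs finitely many times. We put
\[
S(\Gamma)=\colim_N\ \hsum_\gamma X_{I_\gamma,N}[d_\gamma]\ \in\cW(k).
\]
The family $\Gamma\wedge\Gamma'$ consists of the nonempty intersections $I_\gamma\cap I_{\gamma'}$, with shifts $d_\gamma+d_{\gamma'}$.
\end{definition}

The object $S(\Gamma)$ is the cofibre of $\mathsf I(\Gamma)\to\mathsf M(\Gamma)$, where
\[
\mathsf I(\Gamma)=\colim_N\hsum_\gamma\varpi^{\lceil q_\gamma!/N\rceil}\cO[d_\gamma],\qquad
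\mathsf M(\Gamma)=\colim_N\hsum_\gamma\varpi^{-Np_\gamma!}\cO[d_\gamma].
\]
We may let $N$ be rational, rounding the exponents. All the transition maps are diagonal with entries tending to zero. Hence $S(\Gamma)\in\hNuc(k)$, and $S(\Gamma)\in\Nuc(k)$ if the shifts are bounded.

If all shifts are zero, the constant sequence $1$ gives a \emph{unit} $\one\to S(\Gamma)$. The unit is nonzero when $\Gamma$ is infinite, because elements of $\mathsf I(\Gamma)$ tend to zero.

\begin{lemma}\label{lem:tensor}
Multiplication gives an equivalence $S(\Gamma)\otimes S(\Gamma')\simeq S(\Gamma\wedge\Gamma')$, compatible with units.
\end{lemma}

\begin{proof}
The left side is a colimit over $(N,N')$ of completed sums of the complexes $X_{I,N}\otimes X_{I',N'}[d+d']$. Write $I=[p,q]$ and $I'=[p',q']$. We split the sum according to whether $q\le q'$ or $q>q'$. By symmetry it suffices to treat the first part, and for it we use the cofinal indices $(4N,N)$.

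The complex $X_{I,4N}\otimes X_{I',N}$ is the cofibre of
\begin{equation}\label{eq:twoterm}
X_{I,4N}\otimes\varpi^{\lceil q'!/N\rceil}\cO\longrightarrow X_{I,4N}\otimes\varpi^{-Np'!}\cO.
\end{equation}
Both modules are killed by $\varpi^m$, where $m=4Np!+\lceil q!/4N\rceil$. For fixed $N$, only finitely many pairs have $q'$ below a given bound. Their contribution is of bounded torsion, hence zero in $\cW(k)$. So we may assume that $q'$ is large compared with $N$.

On the source of \eqref{eq:twoterm}, the transition from $N$ to $2N$ is divisible by $\varpi^{\lceil q'!/N\rceil-\lceil q'!/2N\rceil}$. This exponent is at least $m$, since $q!\le q'!$ and $p!\le q'!/q'$. Thus the sources contribute zero to the colimit.

If $I$ and $I'$ are disjoint, then $q<p'$. On the target of \eqref{eq:twoterm}, the transition is divisible by $\varpi^{Np'!}$. Here $Np'!\ge m$, since $p!\le q!\le p'!/p'$. So these pairs also contribute zero.

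There remain the pairs with $p''=\max(p,p')<q$. For them the target is
\[
\varpi^{-4Np!-Np'!}\cO\,/\,\varpi^{\lceil q!/4N\rceil-Np'!}\cO.
\]
We have $p'!\le q!/q$. Hence, up to finitely many terms at each stage, these two systems of exponents are mutually cofinal with $-Np''!$ and with $\lceil q!/N\rceil$ respectively. This identifies the colimit with the corresponding part of $S(\Gamma\wedge\Gamma')$. The identification is given by multiplication, so it respects the units.
\end{proof}

In particular, if $\Gamma$ consists of pairwise disjoint intervals with zero shifts, then $S(\Gamma)$ is an idempotent algebra in $\Nuc(k)$.

We index sequences by $j\ge1$, and put
\[
I_j=[2j,2j+3],\qquad J_j=I_j\cap I_{j+1}=[2j+2,2j+3].
\]
Note that $I_j\cap I_l=\emptyset$ for $|j-l|\ge2$. For a set of indices $\Sigma$ and an integer sequence $w$, let $S_\Sigma[w]$ be the object attached to the family $(I_j,w_j)_{j\in\Sigma}$. We write $S_0[w]$ and $S_1[w]$ when $\Sigma$ is the set of even, respectively odd, indices. Let $E[w]$ be the object attached to $(J_j,w_j)_{j\ge1}$. We omit $w$ when it is zero.

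By Lemma \ref{lem:tensor}, $S_0$, $S_1$ and $E$ are idempotent algebras, and $S_0\otimes S_1\simeq E$.

\begin{lemma}\label{lem:cover}
For every $\Nuc(k)$-module $\mathcal M$, the natural functor
\[
\mathcal M\to\Mod_{S_0}(\mathcal M)\times_{\Mod_E(\mathcal M)}\Mod_{S_1}(\mathcal M)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Let $\mathsf M$ and $\mathsf M'$ be the objects $\mathsf M(\Gamma)$ for the families $(I_j)_j$ and $(J_j)_j$. The two families have the same $\mathsf I$. Consider the operator $\partial(x)_j=x_j-x_{j+1}$. It is an automorphism of each stage of $\mathsf I$, with inverse $y\mapsto(\sum_{i\ge j}y_i)_j$.

The operator $\partial$ also maps $\mathsf M$ to $\mathsf M'$. It has the section $y\mapsto(-\sum_{i<j}y_i)_j$, which sends stage $N$ to stage $N+1$. Its kernel consists of the constant sequences, which are split off by $x\mapsto x_1$. We obtain a fibre sequence
\[
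\one\to S_0\oplus S_1\to E.
\]

The tensor product of the fibres of $\one\to S_0$ and $\one\to S_1$ is annihilated by $S_0$, $S_1$ and $E$. By the fibre sequence, it is zero. Equivalently, $\one\simeq S_0\times_ES_1$. This gives full faithfulness. Finally, given a triple $(m_0,m_1,m_0\otimes E\simeq m_1\otimes E)$, the fibre product $m$ of $m_0$ and $m_1$ over $m_0\otimes E$ satisfies $m\otimes S_i\simeq m_i$, by idempotence.
\end{proof}

\subsection{Gluing along a shift}

\begin{construction}\label{con:Cw}
Let $w$ be an integer sequence with bounded differences. Write $e(j)$ and $o(j)$ for the even and the odd member of $\{j,j+1\}$, and put $\delta_j=w_{e(j)}-w_{o(j)}$. The sequence $\delta$ is bounded, so $E[\delta]\in\Nuc(k)$. By Lemma \ref{lem:tensor}, $E[\delta]$ is an invertible $E$-module. We define $\cC_w$ to be the category of triples
\[
m_0\in\Mod_{S_0}(\Nuc(k)),\qquad m_1\in\Mod_{S_1}(\Nuc(k)),\qquad m_0\otimes E\simeq m_1\otimes E[\delta].
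\]
\end{construction}

Tensoring with the dualizable module $\Mod_{S_i}$ commutes with fibre products. So the base change of $\cC_w$ to $S_i$ is $\Mod_{S_i}$. The componentwise tensor product gives a functor
\[
\cC_w\otimes_{\Nuc(k)}\cC_{w'}\to\cC_{w+w'}.
\]
It is an equivalence over $S_0$ and over $S_1$, hence an equivalence by Lemma \ref{lem:cover}. The same lemma gives $\cC_0\simeq\Nuc(k)$. Therefore each $\cC_w$ is invertible.

The same argument shows that the construction commutes with base change. In particular, for a complete extension $K/k$, the base change of $\cC_w$ to $\Nuc(K)$ is the category $\cC_w$ constructed over $K$.

\begin{proposition}\label{prop:nontrivial}
The category $\cC_w$ becomes trivial over $\hNuc(k)$. It is trivial over $\Nuc(k)$ if and only if $w$ is bounded.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tensor}, $S_i[w]$ is an invertible $S_i$-module in $\hNuc(k)$, and
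\[
S_0[w]\otimes E\simeq E[w\circ e]\simeq S_1[w]\otimes E[\delta].
\]
We obtain an object $L_w$ of $\cC_w\otimes\hNuc(k)$. It trivializes this category, since it does so over $S_0$ and over $S_1$. If $w$ is bounded, then $L_w$ lies in $\cC_w$ and trivializes it.

Conversely, suppose that an object $L$ trivializes $\cC_w$. Over $\cW(k)$, the objects $L$ and $L_w$ differ by an invertible object. By Lemma \ref{lem:dual}, this object is a shift of $\one$. Hence $S_0[w]$ and $S_1[w]$ lie in $\Nuc(k)$.

If $w$ is unbounded, choose an infinite set $\Sigma$ along which $|w_j|\to\infty$. The object $S_\Sigma[w]$ is a summand of $S_0[w]\oplus S_1[w]$, so it lies in $\Nuc(k)$. In each homological degree, the sum $\hsum_{j\in\Sigma}X_{I_j,N}[w_j]$ has finitely many terms, each of bounded torsion. Therefore $\iota S_\Sigma[w]=0$. By Lemma \ref{lem:compare}, $S_\Sigma[w]=0$. But $S_\Sigma[w]\otimes S_\Sigma[-w]$ has the nonzero summand $S_\Sigma$, by Lemma \ref{lem:tensor}. This is a contradiction.
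\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The preceding discussion defines the homomorphism. Let $w$ be unbounded. By Proposition \ref{prop:nontrivial}, $\cC_w$ is nontrivial over $\Nuc(K)$ for every complete extension $K/k$. By Lemma \ref{lem:field}, it has no nonzero compact object over any such $K$.

Suppose that $y$ is a nonzero atomic object over $X$. It is nonzero on some affinoid $\mathrm{Sp}(A)\subset X$. Its endomorphism object there is a nonzero dualizable object of $\Nuc(A)$, that is, a nonzero perfect complex. This complex has a nonzero fibre at some closed point. So $y$ gives a nonzero compact object over the residue field of that point, which is impossible. This proves (1).

A trivialization over $D(X)_\blacksquare$ would restrict to $D(K)_\blacksquare$, for the residue field $K$ of a closed point. By Lemma \ref{lem:rigid}(2), $\cC_w$ would then be trivial over $\Nuc(K)$. This proves (2).

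Finally, suppose that $\cC_w\otimes\Mod_D$ is trivial, with $D$ central simple. Passing to a splitting field of $D$ shows that $w$ is bounded. Then $D$ is split, by Lemma \ref{lem:field}. This proves (3).
\end{proof}

\section{Compact generation of smooth and proper categories}\label{sec:compact}

In this section $\cW=\cW(A)$ and $\cD=\cD(A^\circ)$.

\subsection{Triangular approximations}

Let $P_1$ be a $\cW$-module and $M\colon P_1\to\cW$ a functor. The \emph{gluing} $P_M$ is the category of triples $(p,m,Mp\to m)$, with $p\in P_1$ and $m\in\cW$. The same construction makes sense for small $\cD$-modules.

\begin{definition}
A $\cW$-module is \emph{triangular} if it has the form $P=\Ind(\cP)[1/\varpi]$, where $\cP$ is obtained from $0$ by finitely many gluings along exact $\cD$-linear functors to $\cD$.
\end{definition}

Thus $\cP$ is the category of modules over a $\cD$-enriched category with finitely many linearly ordered objects. All its endomorphism objects are $\one$, and there are no backward morphisms. Let $\cE$ be the category of bimodules over it with entries in $\cD$. Then $\End_\cW(P)=\Ind(\cE)[1/\varpi]$.

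The normalized bar complex is finite in this situation. So composition of bimodules is a finite colimit of tensor products, and their enriched $\hom$ is a finite limit of internal homs in $\cD$. This has three consequences.
\begin{itemize}
\item[(a)] The category $\cE$ is monoidal under composition. It has countable coproducts, and composition preserves them.
\item[(b)] For $T,T'\in\cE$, the object $\hom(T,T')\in\cW$ is compact.
\item[(c)] Let $\cC$ be a dualizable $\cW$-module, $T\in\cE$ and $p\in\cP$. The functors $G\mapsto GT$ and $G\mapsto G(p)$ on $\Fun_\cW(P,\cC)$ preserve compact morphisms.
\end{itemize}
For (c), embed $\cC$ into presheaves by (R2). There the two functors preserve compact objects.

\begin{lemma}\label{lem:approx}
Let $\cC$ be an internally smooth $\cW$-module. There are a triangular module $P$, functors $F\colon\cC\to P$ and $G\colon P\to\cC$, and maps
\[
\id_\cC\xrightarrow{\ \eta\ }GF\xrightarrow{\ \varepsilon\ }\id_\cC
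\]
whose composite is the identity.
\end{lemma}

\begin{proof}
Choose an embedding $i\colon\cC\to\widetilde\cC$ into a presheaf category, as in (R2). For an internal left adjoint $G$ with target $\widetilde\cC$, let $Q_G$ be the cofibre of $GG^R\to\id$. We claim the following: for every compact $Z\in\End_\cW(\widetilde\cC)$ and every map $Z\to\id$, there is such a $G$, with triangular source, for which $Z\to Q_G$ is null.

After adding a summand, we may assume that $Z$ is a finite extension of functors $x\otimes f(-)$, where $x$ is representable and $f\colon\widetilde\cC\to\cW$. We argue by induction on the length, starting from $Z=0$. Let $Z'\to Z\to x\otimes f(-)$ be a cofibre sequence, and suppose that $G_1\colon P_1\to\widetilde\cC$ works for $Z'$. Put $G_2=-\otimes x\colon\cW\to\widetilde\cC$.

The map $Z\to Q_{G_1}$ factors through $G_2f$. By adjunction, the map $G_2f\to Q_{G_1}$ lifts to $G_2G_2^RQ_{G_1}$. Hence $Z\to Q_{G_2}Q_{G_1}$ is null.

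Any functor $M\colon P_1\to\cW$ with a map $M\to G_2^RG_1$ defines a functor
\[
G_M\colon P_M\to\widetilde\cC,\qquad(p,m)\mapsto G_1p\sqcup_{G_2Mp}G_2m.
\]
Its right adjoint is $c\mapsto(G_1^Rc,\,G_2^Rc,\,MG_1^Rc\to G_2^Rc)$. So $G_M$ is an internal left adjoint, and
\[
G_MG_M^R=G_1G_1^R\sqcup_{G_2MG_1^R}G_2G_2^R.
\]
Thus $M\mapsto Q_{G_M}$ commutes with filtered colimits. For $M=G_2^RG_1$ we get $Q_{G_M}=Q_{G_2}Q_{G_1}$; this is the formula for a composite of twists in \cite{Bar}. Now $G_2^RG_1$ is a filtered colimit of functors $M$ that come from $\Fun_\cD(\cP_1,\cD)$. Since $Z$ is compact, $Z\to Q_{G_M}$ is null for one of them. The corresponding $P_M$ is triangular, which proves the claim.

By smoothness, $\id_\cC$ is compact. The functor $T\mapsto iTi^R$ has the colimit-preserving right adjoint $T\mapsto i^RTi$, so $Z=ii^R$ is compact. By the claim, the counit $Z\to\id$ factors through some $GG^R$. Applying $i^R(-)i$ exhibits $\id_\cC$ as a retract of $(i^RG)(G^Ri)$.
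\end{proof}

\subsection{Construction of the generator}

We now construct a compact object by summing a geometric series.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\cC$ be internally smooth and proper, and take $P,F,G,\eta,\varepsilon$ from Lemma \ref{lem:approx}. Since $\id_\cC$ is compact, (R2) provides chains of compact morphisms
\[
G_0\to G_1\to G_2\to G,\qquad F_0\to F_1\to F
\]
such that $\eta$ factors through $G_0F_0$. Write $\alpha\colon G_1\to G$ for the composite.

Since $\cC$ is internally proper, the maps $F_0G_1\to F_1G_2$ and $F_1G_2\to FG$ are compact in $\End_\cW(P)$. So there are factorizations
\[
F_0G_1\to B\to F_1G_2\to B'\to FG,\qquad B,B'\in\cE.
\]
Consider the maps
\[
G_1\xrightarrow{\eta}G_0F_0G_1\to G_0B\to G_1B,\qquad GB\to GFG\xrightarrow{\varepsilon}G.
\]
Their composite through $\alpha B$ is $\alpha$, because $\varepsilon\eta=\id$.

Let $T=\hsum_{n\ge0}B^{n}$ be the coproduct in $\cE$. By (a), $T\simeq\id\oplus BT$. Using the two maps above and this splitting, we define
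\[
v\colon G_1T\to G_1BT\hookrightarrow G_1T,\qquad u\colon GT\twoheadrightarrow GBT\to GT.
\]
They satisfy
\begin{equation}\label{eq:uv}
u\circ\alpha T\circ v=\alpha T.
\end{equation}
The map $v$ factors through $G_0BT\to G_1BT$, so it is compact by (c).

\smallskip
\emph{Step 1: $1-\lambda u$ is invertible for some $\lambda\in k^\times$.}
Put $H=\hom(T,FGT)\in\cW$. For $b\colon T\to FGT$, let $\hat b$ be the composite
\[
GT\xrightarrow{Gb}GFGT\xrightarrow{\varepsilon}GT,
\]
and put $a*b=F\hat a\circ b$. Naturality of $\varepsilon$ gives $\widehat{a*b}=\hat a\,\hat b$, so the product $*$ is associative. Since all the functors are $\cW$-linear, these operations are defined on enriched mapping objects.

We have $u=\hat a$, where $a$ is the composite $T\to BT\to F_1G_2T\to FGT$. Define $\theta\colon H\to H$ by
\[
\theta(b)=a*b*a=F(\hat a\,\hat b)\circ a.
\]
The map $a$ factors through $F_1GT$, and $\hat a$ factors through $G_2T$. Hence $\theta$ factors through $\hom(T,F_1G_2T)$, and therefore through $\hom(T,B'T)$. This last object is compact by (b).

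Write $\theta=gf$ for this factorization. By \eqref{eq:nak}, $1-\mu fg$ is invertible for all small $\mu$. Hence so is $1-\mu\theta$. Choose such a $\mu$ of the form $\lambda^2$, with $\lambda\ne0$.

There is a unique homotopy class $b$ with $(1-\mu\theta)b=\mu\,a*a$. The commutator $a*b-b*a$ is killed by $1-\mu\theta$, so it vanishes. Therefore
\[
(1-\mu u^2)(1+\hat b)=1,
\]
and the two factors commute. So $1-\lambda u$ is invertible.

\smallskip
\emph{Step 2: $\alpha$ factors through a compact object.}
Let $Y$ be the cofibre of $1-\lambda^{-1}v$ on $G_1T$. By Lemma \ref{lem:fredholm}, $Y$ is compact in $\Fun_\cW(P,\cC)$. Let $\pi\colon GT\to G$ be the projection onto the summand $n=0$, and put
\[
\varphi=\pi\circ(1-\lambda u)^{-1}\circ\alpha T\colon G_1T\to G.
\]
By \eqref{eq:uv},
\[
\alpha T\circ(1-\lambda^{-1}v)=-\lambda^{-1}(1-\lambda u)\circ\alpha T\circ v.
\]
Hence $\varphi\circ(1-\lambda^{-1}v)=-\lambda^{-1}\pi\circ\alpha T\circ v$. This is zero, because $v$ lands in $G_1BT$. So $\varphi$ factors through $Y$.

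The map $u$ vanishes on the summand $G$ of $GT$. Therefore the restriction of $\varphi$ to the summand $G_1$ of $G_1T$ is $\alpha$. We conclude that $\alpha$ factors through $Y$.

\smallskip
\emph{Step 3.}
The identity of $\id_\cC$ now factors as
\[
\id_\cC\to G_1F\to YF\to GF\to\id_\cC.
\]
So every object of $\cC$ is a retract of an object in the image of $Y$. The sum $p$ of the finitely many representable objects generates $P$ as a $\cW$-module. Then $Y(p)$ generates $\cC$, and it is compact by (c).

Over a rigid base, smooth and proper modules are internally smooth and proper, and this is preserved by base change. This gives the last assertion of the theorem.
\end{proof}

\section{Local triviality of invertible categories}\label{sec:hensel}

Let $\catperf$ be the category of small, idempotent complete stable categories. We will construct an integral model of an invertible category near a point where it is trivial, by a gluing of Beauville--Laszlo type. We then trivialize this model by deformation theory.

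\subsection{Lifting from the special fibre}

\begin{lemma}\label{lem:lift}
Let $R$ be a $\varpi$-complete and $\varpi$-torsion-free $\cO$-algebra. An invertible $\cD(R)$-module in $\catperf$ that is trivial over $\cD(R/\varpi)$ is trivial.
\end{lemma}

\begin{proof}
Let $S^n=(R/\varpi)^{\otimes_R(n+1)}$. On complete complexes, tensoring with $R/\varpi$ is conservative and commutes with limits. By Barr--Beck descent, $\cD(R)\simeq\Tot\,\cD(S^\bullet)$.

Tensoring with an invertible module commutes with limits. So its space of trivializations is $\Tot\,\mathcal T^\bullet$, where $\mathcal T^n$ is the space of trivializations over $\cD(S^n)$. Each $\mathcal T^n$ is nonempty, and is a torsor under the Picard space of $S^n$.

We have $\pi_0S^n=R/\varpi$ for all $n$. Hence the cosimplicial set $\pi_0\mathcal T^\bullet$ is constant, and so is the cosimplicial group $\pi_1\mathcal T^\bullet=(R/\varpi)^\times$. For $s\ge2$ we have $\pi_s\mathcal T^\bullet=\pi_{s-1}S^\bullet$.

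The ring $\pi_*S^n$ is an exterior algebra over $R/\varpi$ on $n$ classes of degree one, the differences of consecutive Koszul generators. Each codegeneracy kills one of these classes and sends the others to a basis. So the normalized complex of $\pi_qS^\bullet$ is concentrated in cosimplicial degree $q$.

It follows that $H^{s+1}(\pi_s\mathcal T^\bullet)=0$ for all $s\ge1$. These groups contain the obstructions to lifting a point through the tower $\Tot\,\tau_{\le s}\mathcal T^\bullet$. The bottom of the tower is nonempty. Hence so is its limit $\Tot\,\mathcal T^\bullet$.
\end{proof}

We also use the following standard continuity property. The category $\catperf$ is compactly generated \cite{BGT}. Its compact objects contain the unit and are closed under tensor products. Hence invertible modules over a commutative algebra in $\catperf$ are compact. Compact modules commute with filtered colimits of the base algebra. Therefore
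\begin{equation}\label{eq:cont}
\cD\mapsto\Pic\big(\Mod_\cD(\catperf)\big)\quad\text{commutes with filtered colimits.}
\end{equation}

\subsection{A Hensel lemma for invertible categories}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first prove (1). Put $K=\cH(x)$. Let $U=\mathrm{Sp}(A_U)$ range over the affinoid neighbourhoods of $x$, and put $R_U=A_U^\circ$. The ring $\colim_UR_U$ contains every germ $f$ with $|f(x)|<1$. So its $\varpi$-adic completion $\widehat R$ is the closure of its image in $K$, and $\varpi K^\circ\subset\widehat R\subset K^\circ$. Put
\[
\cD_\infty=\colim_U\cD(R_U),\qquad\cW^+=\Ind(\cD_\infty),\qquad\cW_\infty=\cW^+[1/\varpi].
\]

Let $\widehat\cD$ be the thick subcategory of the $\varpi$-completion of $\cW^+$ generated by the completions of the objects of $\cD_\infty$. The mapping spectra between these generators are the completions of those in $\cD_\infty$. The functors from $\cD_\infty$ to $\cD(K^\circ)$ and to $\colim_U\cD(R_U/\varpi)$ factor through $\widehat\cD$, because both targets have complete mapping spectra. Put
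\[
\widehat\cW^+=\Ind(\widehat\cD),\qquad\widehat\cW=\widehat\cW^+[1/\varpi].
\]
The functor $\cW^+\to\widehat\cW^+$ is an equivalence on $\varpi$-power torsion objects. Indeed, both subcategories are generated by the objects $M/\varpi$ with $M\in\cD_\infty$, and these have the same mapping spectra on both sides.

\smallskip
\emph{Step 1: $\cC$ is trivial over $\widehat\cW$.}
For $M\in\cD(R_U)$, the spectrum $\Hom_{\widehat\cD}(\one,M)$ is the completed tensor product of $M$ with $\widehat R$. So the functor $\widehat\cW\to\cW(K)$ preserves $\Hom(\one,-)$. By Lemma \ref{lem:rigid}(1), the functor $\widehat\cW^\rig\to\hNuc(K)$ is fully faithful.

Its image contains the objects $F^\nuc$, since these are base changed from $\hNuc(k)$. By Lemma \ref{lem:nuc}, it is an equivalence. The functor $\hNuc(A)\to\widehat\cW$ factors through $\widehat\cW^\rig$. So the trivialization of $\cC_x$ gives an equivalence $\cC\otimes\widehat\cW\simeq\widehat\cW$.

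\smallskip
\emph{Step 2: an integral model.}
By Theorem \ref{thm:B}, $\cC_\infty=\cC\otimes\cW_\infty$ is compactly generated, and so is its inverse. Using Step 1, define
\[
P=\cC_\infty\times_{\widehat\cW}\widehat\cW^+.
\]
Define $P'$ in the same way from the inverse of $\cC$ and the inverse trivialization. Then $P[1/\varpi]=\cC_\infty$, and the torsion part of $P$ is that of $\cW^+$.

An object of $P$ with compact components is compact. Such objects generate $P$. Indeed, they include the torsion objects $(0,M/\varpi)$. Moreover, for every compact $c\in\cC_\infty$, the image of $c\oplus c[1]$ in $\widehat\cW$ lifts to a compact object of $\widehat\cW^+$, so that $c\oplus c[1]$ lifts to a compact object of $P$. Thus $P$ is compactly generated, and the action of $\cD_\infty$ preserves its compact objects. The same holds for $P'$.

Consider a $\cW^+$-linear functor between compactly generated modules that preserves compact objects. Its right adjoint commutes with inverting $\varpi$ and with taking the torsion part. So the functor is an equivalence as soon as it is one after each of these two operations. This criterion applies to the three natural functors
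\[
\cW^+\to\cW_\infty\times_{\widehat\cW}\widehat\cW^+,\qquad
P\otimes_{\cW^+}P'\to\cW_\infty\times_{\widehat\cW}\widehat\cW^+,\qquad
P\otimes_{\cW^+}\widehat\cW^+\to\widehat\cW^+.
\]
Hence $P^\omega$ is an invertible $\cD_\infty$-module in $\catperf$. It is trivial over $\widehat\cD$, and therefore over $\colim_U\cD(R_U/\varpi)$.

\smallskip
\emph{Step 3: descent to a neighbourhood.}
By Theorem \ref{thm:B}, $(\cC\otimes\cW(A))^\omega$ is an invertible $\cW(A)^\omega$-module in $\catperf$. We apply \eqref{eq:cont} to the three filtered systems $\cD(R_U)$, $\cD(R_U/\varpi)$ and $\cW(A_U)^\omega$. For $U$ small enough, $P^\omega$ descends to an invertible $\cD(R_U)$-module with two properties. It is trivial over $\cD(R_U/\varpi)$, and its base change to $\cW(A_U)^\omega$ is $(\cC\otimes\cW(A_U))^\omega$.

By Lemma \ref{lem:lift}, this module is trivial. So $\cC\otimes\cW(A_U)$ is trivial. By Lemma \ref{lem:rigid}(2), $\cC\otimes\hNuc(A_U)$ is trivial as well. This proves (1).

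\smallskip
We now prove (2). Fix a point $x$. By Lemma \ref{lem:field}, $\cC_x$ becomes trivial over a finite separable extension $K'$ of $\cH(x)$. By \cite[Theorem 3.4.1]{Ber}, there are an affinoid neighbourhood $U$ of $x$ and a finite \'etale covering $U'\to U$ with a single point $x'$ over $x$, such that $\cH(x')=K'$.

By (1), $\cC$ is trivial on a neighbourhood of $x'$. Finite maps are closed, so after shrinking $U$ it is trivial on all of $U'$. The Berkovich spectrum of $A$ is compact, so finitely many such $U'$ form the required covering.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And1} G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem{And2} G.~Andreychev, \emph{$K$-Theorie adischer R\"aume}, arXiv:2311.04394.

\bibitem{AG} B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. 18 (2014).

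\bibitem{Bar} F.~Barbacovi, \emph{On the composition of two spherical twists}, preprint, 2020.

\bibitem{Ber} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem{Bos} G.~Bosco, \emph{On the $p$-adic pro-\'etale cohomology of Drinfeld symmetric spaces}, arXiv:2110.10683.

\bibitem{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem{Col} J.-F.~Colombeau, \emph{New generalized functions and multiplication of distributions}, North-Holland, 1984.

\bibitem{Efi} A.~I.~Efimov, \emph{Localizing invariants of inverse limits}, arXiv:2502.04123.

\bibitem{Fro} A.~S.~Frolov, \emph{A smooth non-compactly generated category}, arXiv:2610.14874.

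\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, I}, Amer. Math. Soc., 2017.

\bibitem{Kee} J.~Keesling, \emph{The one-dimensional \v Cech cohomology of the Higson compactification and its corona}, Topology Proc. 19 (1994).

\bibitem{Mon} M.~Montagnani, \emph{Smooth categories in a 6 functor formalism and compact generation for nuclear categories in analytic geometry}, arXiv:2605.21024.

\bibitem{RamD} M.~Ramzi, \emph{Dualizable presentable $\infty$-categories}, arXiv:2410.21537.

\bibitem{RamR} M.~Ramzi, \emph{Locally rigid $\infty$-categories}, arXiv:2410.21524.

\bibitem{Ste} G.~Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.

\bibitem{Toe} B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012).

\end{thebibliography}

\end{document}
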